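\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{A short proof of the Nourdin-Peccati bounds for general distributions on Wiener and Wiener-Poisson space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eden and V\'{\i}quez bounded the Wasserstein and Fortet-Mourier distances between a Wiener or Wiener-Poisson functional and a general target. The difficult step is to control the derivatives of the solution of the Stein equation. We control each of the two derivatives by integrating one differential inequality. The argument uses neither kernel representations of the derivatives nor L'H\^{o}pital's rule, and it treats finite and infinite endpoints of the support together. It proves both theorems for all the targets originally covered, and shows that three of the original hypotheses can be dropped.
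\end{abstract}

\section{Introduction}

Nourdin and Peccati \cite{NP} discovered that Malliavin's integration by parts formula, inserted in a Stein equation, estimates the distance from a Gaussian functional to a Normal or Gamma random variable (r.v.). An estimate of this kind is called an NP bound. For a Normal target, it was carried over to Poisson space in \cite{PSTU} and to Wiener-Poisson space in \cite{V}. Kusuoka and Tudor \cite{KT} treated invariant laws of diffusions. Eden and V\'{\i}quez \cite{EV} then relaxed the conditions at the ends of the support, admitting for instance the Inverse Gamma law, and worked in both Wiener and Wiener-Poisson space.

\bigskip

Let $Z$ be a centered target with density $\rho_*$ on $(l,u)$, and let $g_*(x)=\int_x^u y\rho_*(y)dy/\rho_*(x)$ be its Stein kernel. For a centered functional $X$, put $g_X=\E[\langle DX,-DL^{-1}X\rangle_\HH\,|\,X]$. The main theorem of \cite{EV} (Theorem 12 there) states that in Wiener space
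\[
d_{\mathcal H}(X,Z)\le k\,\E|g_*(X)-g_X|,
\]
and bounds the right side by differences of moments. Here $d_{\mathcal H}$ is the Wasserstein or Fortet-Mourier distance, and $k$ does not depend on $X$. Its extension to Wiener-Poisson space (Theorem 26 there) reads
\[
d_{\mathcal H}(X,Z)\le k\Bigl(\E|g_*(X)-g_X|+\E\bigl\langle |x(DX)^2|,|DL^{-1}X|\bigr\rangle_\HH\Bigr).
\]
The purpose of this paper is to give simpler proofs of these two results (Theorems \ref{thm_W} and \ref{thm_WP} below).

\bigskip

Both depend on a uniform bound for $f'$, where $f$ solves the Stein equation for a Lipschitz test function $h$. In \cite{EV}, repeated use of Fubini's theorem expresses $f'$ as a double integral. With $\Phi$ the distribution function of $Z$, this gives
\begin{equation}\label{eq_envelope}
|f'(x)|\le\frac{2\|h'\|_\infty}{g_*^2(x)\rho_*(x)}\int_l^x\Phi(t)\,dt\int_x^u(1-\Phi(t))\,dt .
\end{equation}
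The right side is then shown to be bounded by several applications of L'H\^{o}pital's rule, with one case for a finite endpoint and two for an infinite one. The bound for $f''$ requires a further representation, whose coefficients are signed by means of tail inequalities from another paper. Pointwise estimates such as (\ref{eq_envelope}) have been studied systematically by D\"obler \cite{D}, Ernst and Swan \cite{ES}, Germain and Swan \cite{GS}, and Rapin and Swan \cite{RS}. These works also start from integral representations, and they obtain explicit, often sharp, constants for particular families. We know of no shorter route in the literature to a finite constant under the general hypotheses of \cite{EV}.

\bigskip

Our proof bypasses (\ref{eq_envelope}). Take $\|h'\|_\infty\le1$ and $\varphi=g_*\rho_*$. From $|f|\le1$ one sees at once that $w=g_*f'$ satisfies
\[
|w|\le 2|x|+\E|Z|\qquad\text{and}\qquad |(\varphi w)'|\le2\varphi .
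\]
The hypotheses supply a smooth function $\tilde g$ comparable to $g_*$. If its limiting slope at $u$ is positive, the first inequality gives $w=O(\tilde g)$. If not, the second one does, by comparison with $(\varphi\tilde g)'$. For $f''$, only the term $xf'/g_*$ is not visibly bounded, and we estimate it by differentiating $x\rho_*f'$.

\bigskip

These two arguments are our contribution, and the ingredients are known. The inequality $|f|\le\|h'\|_\infty$ is in \cite{D} (see also \cite{LRS}); we derive it from Chebyshev's covariance inequality. Differentiating a Stein equation in order to obtain another one is the iterative technique of \cite{D,DGV}. Comparing an integrand with an exact derivative is the classical way to estimate a Mills ratio. Solving the equation outside the support follows \cite{D,DP}. All of this is proved below, and only the basic rules of Malliavin calculus are quoted.

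\bigskip

Section \ref{sec_M} lists those rules and introduces $g_X$ and $g_*$. Section \ref{sec_S} contains the bounds for $f'$ and $f''$. The NP bounds follow in Section \ref{sec_W} for Wiener space and in Section \ref{sec_WP} for Wiener-Poisson space.

\section{Tools from Malliavin calculus}\label{sec_M}

In both spaces, $D$ is the Malliavin derivative, with values in a Hilbert space $\HH$. Its adjoint is $\delta$, and $L^{-1}$ is the pseudo-inverse of $L=-\delta D$. A centered $F\in\Dom D$ equals $-\delta DL^{-1}F$, so
\begin{equation}\label{eq_dual}
\E[FG]=\E\langle DG,-DL^{-1}F\rangle_\HH\qquad(G\in\Dom D).
\end{equation}
We write $g_F=\E[\langle DF,-DL^{-1}F\rangle_\HH\,|\,F]$, which is an integrable r.v.

\subsection{Wiener space}

Here the underlying process is an isonormal Gaussian process over $\HH$, and $\Dom D=\mathbb D^{1,2}$. If $F\in\mathbb D^{1,2}$ and $f\in\mathcal C^1(\R)$ has bounded derivative, then $f(F)\in\mathbb D^{1,2}$ and $Df(F)=f'(F)DF$ (Proposition 1.2.3 in \cite{N}). For centered $F$, (\ref{eq_dual}) therefore gives
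\begin{equation}\label{eq_ibpW}
\E[Ff(F)]=\E[g_Ff'(F)].
\end{equation}

\subsection{Wiener-Poisson space}

Here the underlying process is a centered, square integrable L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$. We take $\HH=L^2(\R^+\times\R,\mu)$, where $\mu(dt,dx)=\sigma^2dt\,\delta_0(dx)+x^2dt\,\nu(dx)$. The domains of the Brownian and jump parts of the derivative are $\Dom D^W$ and $\Dom D^J$. If $F$ lies in both and $f\in\mathcal C^1(\R)$ has bounded derivative, then $f(F)\in\Dom D$ and (see \cite{SUV,V})
\[
D_{t,0}f(F)=f'(F)D_{t,0}F,\qquad D_{t,x}f(F)=\frac{f(F+xD_{t,x}F)-f(F)}{x}\quad(x\ne0).
\]
Suppose also that $f'$ is Lipschitz. By Taylor's formula, $Df(F)$ differs from $f'(F)DF$ by at most $\frac12\|f''\|_\infty|x|(DF)^2$. For centered $F$, (\ref{eq_dual}) now gives
\begin{equation}\label{eq_ibpWP}
\bigl|\E[Ff(F)]-\E[g_Ff'(F)]\bigr|\le\tfrac12\|f''\|_\infty\,\E\bigl\langle|x(DF)^2|,|DL^{-1}F|\bigr\rangle_\HH .
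\end{equation}
Inside an inner product of $\HH$, the letter $x$ always denotes the jump size.

\subsection{The functions $\varphi$, $g_*$ and $G_*$}

Our assumptions are those of \cite{EV} and carry the same labels.

\begin{description}
\item[Assumption A] The target $Z\in\mathbb D^{1,2}$ is centered. It has a density $\rho_*$ which is continuous on its support $(l,u)$, where $-\infty\le l<0<u\le\infty$. The r.v. $X$ is centered. It belongs to $\mathbb D^{1,2}$ in Wiener space, and to $\Dom D^W\cap\Dom D^J$ in Wiener-Poisson space.
\end{description}

For $x\in(l,u)$, let
\[
\varphi(x)=\int_x^u y\rho_*(y)\,dy=-\int_l^x y\rho_*(y)\,dy>0,\qquad g_*(x)=\frac{\varphi(x)}{\rho_*(x)},
\]
so that $\varphi'=-x\rho_*$. We set $g_*=0$ outside $(l,u)$, and $g_*=\infty$ at any zero of $\rho_*$ inside $(l,u)$. When $g_*$ is locally integrable, $G_*$ denotes an indefinite integral of it.

The following lemma is needed only for the moment form of the NP bound. Its proof adapts an argument of Nourdin and Viens (Theorem 3.1 in \cite{NV}).

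\begin{lemma}\label{lem_G}
We have $g_Z=g_*(Z)$ a.s. Every centered $F\in\mathbb D^{1,2}$ satisfies $g_F\ge0$ a.s. and, if $G_*$ exists, $\E[g_Fg_*(F)]=\E[FG_*(F)]\in[0,\infty]$.
\end{lemma}

\begin{proof}
Consider the identity
\[
\E[g_F\,q(F)]=\E\Bigl[F\int_0^Fq(y)\,dy\Bigr].
\]
Each side is the integral of $q$ against a finite signed Borel measure, and the measure on the right is nonnegative. By (\ref{eq_ibpW}) the two sides agree for bounded continuous $q$, so the measures coincide. Hence $g_F\geq0$, and the identity holds for all Borel $q\ge0$. The choice $q=g_*$ proves the last claim; the constant of integration is immaterial because $\E F=0$. For $F=Z$ the right side is $\int_l^uq\varphi$ by Tonelli's theorem, whence $g_Z=\varphi(Z)/\rho_*(Z)$.
\end{proof}

\section{The Stein equation and its solution}\label{sec_S}

The distances we consider have the form $d_{\mathcal H}(X,Z)=\sup_{h\in\mathcal H}|\E h(X)-\E h(Z)|$. For the Wasserstein distance $d_W$, the class $\mathcal H$ consists of all $1$-Lipschitz functions. For the Fortet-Mourier distance $d_{FM}$, it consists of those with $\|h\|_\infty+\|h'\|_\infty\le1$. Since $d_{FM}\le d_W$, it is enough to treat $d_W$. Subtracting a constant, we assume from now on that
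\[
h\text{ is $1$-Lipschitz and }\E h(Z)=0 .
\]
In particular, $|h(x)|\le\E|x-Z|$. On $(l,u)$, define
\[
f(x)=-\frac1{\varphi(x)}\int_x^uh(y)\rho_*(y)\,dy,\qquad w(x)=xf(x)+h(x).
\]
Then $f$ is $\mathcal C^1$, and $(\varphi f)'=h\rho_*$ gives $\varphi f'=\rho_*w$. In other words $f'=w/g_*$, and wherever $g_*$ is finite, $f$ solves the Stein equation
\begin{equation}\label{eq_stein}
g_*(x)f'(x)-xf(x)=h(x).
\end{equation}

\subsection{Bound for $f'$}

\begin{proposition}\label{prop_w}
For $x\in(l,u)$,
\[
\text{\rm(a)}\ \ |f(x)|\le1,\qquad
\text{\rm(b)}\ \ |w(x)|\le2|x|+\E|Z|,\qquad
\text{\rm(c)}\ \ \varphi(x)|w(x)|\le2\int_x^u\varphi(y)\,dy .
\]
\end{proposition}

\begin{proof}
Each of the functions $\psi(y)=y\pm h(y)$ is nondecreasing and has $\E\psi(Z)=0$. Thus
\[
\varphi(x)(1\mp f(x))=\int_x^u\psi\rho_*=-\int_l^x\psi\rho_*\ge0,
\]
as we see from the first integral if $\psi(x)\ge0$ and from the second otherwise. This is (a), and (b) follows. Next, $w$ is locally Lipschitz, and because $\varphi f'=\rho_*w$,
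\[
(\varphi w)'=-x\rho_*w+\varphi\,(f+xf'+h')=\varphi\,(f+h')\quad\text{a.e.}
\]
So $|(\varphi w)'|\le2\varphi$. As $y\uparrow u$, both $\varphi(y)$ and $y\varphi(y)\le\E[Z^2\mathbf 1_{\{Z>y\}}]$ tend to $0$, and by (b) so does $\varphi(y)w(y)$. Integrating from $x$ to $u$ yields (c).
\end{proof}

\begin{description}
\item[Assumption B] \mbox{}
\begin{enumerate}
\item There is a positive $\tilde g\in\mathcal C^1(l,u)$ such that, near each endpoint, $\tilde g/g_*$ stays between two positive constants, and such that the limits $\tilde g'(l^+)$ and $\tilde g'(u^-)$ exist in $[-\infty,\infty]$.
\item At each infinite endpoint, $\liminf g_*>0$.
\end{enumerate}
\end{description}

\begin{theorem}\label{thm_f1}
Under Assumption A and condition \textbf{1} of Assumption B, $|f'|\le k_1$ on $(l,u)$ for a finite constant $k_1$ independent of $h$.
\end{theorem}

\begin{proof}
By (b), $|f'|\le(2|x|+\E|Z|)\rho_*/\varphi$. The right side is continuous, which settles every compact subinterval of $(l,u)$. Replacing $Z$ by $-Z$ and $h(x)$ by $h(-x)$ turns $g_*(x)$ into $g_*(-x)$ and $f(x)$ into $-f(-x)$. We may therefore confine ourselves to the endpoint $u$.

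Fix $a\in(0,u)$ and $c,C>0$ with $c\le\tilde g/g_*\le C$ on $[a,u)$. Since $f'=w/g_*$, it suffices to find $x_0\in[a,u)$ and $K$, independent of $h$, such that $|w|\le K\tilde g$ on $[x_0,u)$.

\begin{itemize}
\item \textbf{Case 1: $\tilde g'(u^-)>0$.}
Choose $x_0$ and then $\varepsilon>0$ so that $\tilde g'\ge\varepsilon$ on $[x_0,u)$ and $\tilde g(x_0)\ge\varepsilon x_0$. On this interval $\tilde g(x)\ge\varepsilon x$, so (b) gives the claim with $K=(2+\E|Z|/a)/\varepsilon$.

\item \textbf{Case 2: $\tilde g'(u^-)\le0$.}
Put $\varepsilon=ca/2$ and choose $x_0$ so that $\tilde g'\le\varepsilon$ on $[x_0,u)$. On this interval,
\[
-(\varphi\tilde g)'=\Bigl(\frac{x\tilde g}{g_*}-\tilde g'\Bigr)\varphi\ge\varepsilon\varphi .
\]
As $\varphi\tilde g\ge0$, integration gives $\varepsilon\int_x^u\varphi\le\varphi(x)\tilde g(x)$. Now (c) gives the claim with $K=2/\varepsilon$.
\end{itemize}
In both cases $|f'|\le CK$ on $[x_0,u)$.
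\end{proof}

\subsection{Bound for $f''$}

This subsection is used only in Wiener-Poisson space. There the support is taken to be the whole line, as in Sections 3.2 and 5 of \cite{EV}.

\begin{description}
\item[Assumption B$'$] Assumption B holds with $(l,u)=\R$, and moreover:
\begin{enumerate}
\item $g_*''$ exists everywhere and is less than $2$;
\item $(x-g_*')/(x^2-xg_*'+g_*)$ remains bounded as $|x|\to\infty$.
\end{enumerate}
\end{description}

\begin{theorem}\label{thm_f2}
Under Assumptions A and B$'$, $f'$ is Lipschitz and $\|f''\|_\infty\le k_2$ for a finite constant $k_2$ independent of $h$. Condition \textbf{2} of Assumption B$'$ may be omitted.
\end{theorem}

\begin{proof}
Since $g_*$ is continuous and positive, Assumption B gives $m:=\inf g_*>0$. By Taylor's formula, $0<g_*(x+t)\le g_*(x)+tg_*'(x)+t^2$ for all $t$. Hence $(g_*')^2\le4g_*$ (Glaeser's inequality \cite{G}), and $|g_*'|/g_*\le2/\sqrt m$.

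The function $f'=w/g_*$ is locally Lipschitz, and differentiating (\ref{eq_stein}) gives
\begin{equation}\label{eq_f2}
f''=\frac{xf'}{g_*}+\frac{f+h'-g_*'f'}{g_*}\quad\text{a.e.}
\end{equation}
By Theorem \ref{thm_f1}, the second term is at most $2/m+2k_1/\sqrt m$ in absolute value, and for $|x|\le1$ the first is at most $k_1/m$. For $|x|\ge1$, we combine (\ref{eq_f2}) with $\rho_*'=(\varphi/g_*)'=-(x+g_*')\rho_*/g_*$. The two terms containing $x^2$ cancel, and we get
\[
(x\rho_*f')'=x\rho_*\left[\frac{f'}x+\frac{f+h'-2g_*'f'}{g_*}\right]\quad\text{a.e.}
\]
The bracket is bounded by $M=k_1+2/m+4k_1/\sqrt m$. The function $x\rho_*f'$ is integrable, so it tends to $0$ along some sequence going to $+\infty$, and along another going to $-\infty$. Integrating over $[x,\infty)$ if $x\ge1$, and over $(-\infty,x]$ if $x\le-1$, we obtain $|x\rho_*f'|\le M\varphi$. That is, $|xf'/g_*|\le M$.
\end{proof}

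\section{NP bound in Wiener space}\label{sec_W}

The moment form of the bound involves three differences, which are well defined in $(-\infty,\infty]$ when $\E[g_Z^2]<\infty$:
\begin{align*}
\Delta_1&=\E[g_*(X)^2]-\E[g_*(Z)^2],\\
\Delta_2&=\E[g_*(X)g_X]-\E[g_*(Z)g_Z],\\
\Delta_3&=\E[g_X^2]-\E[g_Z^2].
\end{align*}

\begin{theorem}\label{thm_W}
(NP bound) Suppose that Assumption A and condition \textbf{1} of Assumption B hold in Wiener space. There is a finite $k$, depending only on the law of $Z$, such that for $d_{\mathcal H}\in\{d_W,d_{FM}\}$,
\begin{equation}\label{eq_main}
d_{\mathcal H}(X,Z)\le k\,\E|g_*(X)-g_X|\le k\,\E\bigl[(g_*(X)-g_X)^2\bigr]^{1/2}.
\end{equation}
If $\E[g_Z^2]<\infty$, then moreover
\begin{equation}\label{eq_moments}
\E\bigl[(g_*(X)-g_X)^2\bigr]^{1/2}\le\sqrt2\,\sqrt{|\Delta_1|+|\Delta_2|+|\Delta_3|},
\end{equation}
and $\Delta_2=\E[XG_*(X)]-\E[ZG_*(Z)]$ whenever $G_*$ exists.
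\end{theorem}

\begin{proof}
Since $X$ may take values outside $(l,u)$, we extend $f$ there by $f(x)=-h(x)/x$. Suppose $u<\infty$. For $x\ge u$ we have $|h(x)|\le\E|x-Z|=x$. So $|f|\le1$ there, and $|f'|=|f+h'|/x\le2/u$ a.e. The extension is continuous at $u$, because
\[
f(x)=-\frac{\E[h(Z)\,|\,Z>x]}{\E[Z\,|\,Z>x]}\longrightarrow-\frac{h(u)}u\qquad\text{as }x\uparrow u .
\]
The same applies at $l$. By Theorem \ref{thm_f1}, $f$ is thus Lipschitz on $\R$ with constant $k=\max\{k_1,2/u,2/|l|\}$, and $|f|\le1$.

We may assume that $g_*(X)$ is integrable, since otherwise (\ref{eq_main}) is trivial. The averages $f_n(x)=n\int_x^{x+1/n}f(y)\,dy$ are $\mathcal C^1$, with $|f_n|\le1$ and $|f_n'|\le k$. We have $f_n\to f$ on $\R$ and $f_n'\to f'$ on $(l,u)$, while $g_*=0$ outside $(l,u)$. Hence $g_*(X)f_n'(X)-Xf_n(X)\to h(X)$ a.s. Dominated convergence and (\ref{eq_ibpW}) give
\[
|\E h(X)|=\lim_{n\to\infty}\bigl|\E[(g_*(X)-g_X)f_n'(X)]\bigr|\le k\,\E|g_*(X)-g_X| .
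\]
Taking the supremum over $h$ and applying the Cauchy-Schwarz inequality proves (\ref{eq_main}).

For (\ref{eq_moments}) we may assume that the $\Delta_i$ are finite. Since $g_Z=g_*(Z)$, expanding the square gives $\E[(g_*(X)-g_X)^2]=\Delta_1-2\Delta_2+\Delta_3$, and (\ref{eq_moments}) follows. The formula for $\Delta_2$ is Lemma \ref{lem_G} with $F=X$ and with $F=Z$.
\end{proof}

\begin{remark}
Renaming $\sqrt2\,k$ as $k$ gives each bound on $d_{\mathcal H}(X,Z)$ in the form printed in \cite{EV}. The factor $\sqrt2$ is missing there from the intermediate step (\ref{eq_moments}), where it is needed. For $Z=W(e)$ standard Normal and $X=12^{-1/4}(Z^2-1)$, we have $g_X=Z^2/\sqrt3$ and $\Delta_1=\Delta_3=0\neq\Delta_2$, so (\ref{eq_moments}) is an equality. (Here $W$ is the isonormal process and $e\in\HH$ is a unit vector.)
\end{remark}

\begin{remark}
Two hypotheses of \cite{EV} were not used. One is Assumption A$'$, imposed there for the form involving $G_*$, which asks that $g_*$ be bounded or that $X$ have a density. The other is condition \textbf{2} of Assumption B. It fails, for example, when $\rho_*$ is proportional to $e^{-x^4}$, since then $g_*(x)\sim1/(4x^2)$ at infinity. Condition \textbf{1} still holds for this law, with $\tilde g(x)=1/(1+x^2)$.
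\end{remark}

\section{NP bound in Wiener-Poisson space}\label{sec_WP}

\begin{theorem}\label{thm_WP}
(NP bound) Suppose that Assumptions A and B$'$ hold in Wiener-Poisson space, except possibly for condition \textbf{2} of Assumption B$'$. There is a finite $k$, depending only on the law of $Z$, such that for $d_{\mathcal H}\in\{d_W,d_{FM}\}$,
\[
d_{\mathcal H}(X,Z)\le k\Bigl(\E|g_*(X)-g_X|+\E\bigl\langle|x(DX)^2|,|DL^{-1}X|\bigr\rangle_\HH\Bigr).
\]
\end{theorem}

\begin{proof}
The Stein equation (\ref{eq_stein}) now holds at every point of $\R$, so
\[
\E h(X)=\E[(g_*(X)-g_X)f'(X)]+\bigl(\E[g_Xf'(X)]-\E[Xf(X)]\bigr).
\]
We estimate the first term by Theorem \ref{thm_f1}, and the second by (\ref{eq_ibpWP}) and Theorem \ref{thm_f2}. Taking the supremum over $h$ gives the result with $k=\max\{k_1,k_2/2\}$.
\end{proof}

\end{document}
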